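\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\newcommand{\lir}{\chi'_{\rm irr}}

\begin{document}
\title[Decompositions into $11$ locally irregular subgraphs]
{Decomposability of graphs into $11$ locally irregular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is locally irregular if no edge joins two vertices of equal degree, and decomposable if its edges can be partitioned into locally irregular subgraphs. Sedlar and \v{S}krekovski conjectured that $4$ subgraphs suffice for every decomposable graph. The best general bound, recently obtained by Lintzmayer, Mota, Sambinelli and dos Santos, is $18$. We prove that $11$ subgraphs suffice, with no assumption on the degrees. For $4$-colourable graphs, and in particular for planar graphs, we lower the bound from $15$ to $8$. The proof rests on two structural results: from every connected graph one can remove $4$ locally irregular subgraphs so as to leave a connected union of $3$ forests, and every tree of even size is the union of $2$ edge-disjoint locally irregular subgraphs.
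\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. Some two vertices of a nontrivial graph always have the same degree, but these need not be adjacent. Following Baudon, Bensmail, Przyby{\l}o and Wo\'zniak~\cite{BBPW}, we call a graph \emph{locally irregular} if the two ends of each edge differ in degree. A graph $G$ is \emph{decomposable} if its edges can be coloured so that each colour class forms a locally irregular graph, and $\lir(G)$ then denotes the least number of colours needed. This invariant grew out of the 1--2--3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT}, now a theorem of Keusch~\cite{Keusch}, in which local irregularity is achieved by multiplying edges.

The connected graphs that are not decomposable were determined in~\cite{BBPW}. They are the paths and cycles of odd length and certain subcubic graphs built from triangles and paths. The same paper conjectured that $3$ colours suffice for all other connected graphs. Sedlar and \v{S}krekovski found one graph that needs $4$, and proposed the following statement instead.

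\begin{conjecture}[\cite{SS}]\label{Conj}
Every decomposable graph $G$ satisfies $\lir(G)\leq 4$.
\end{conjecture}

One line of work concerns graphs with large degrees. Three colours suffice for $d$-regular graphs with $d\geq 10^7$~\cite{BBPW}, and for graphs of minimum degree at least $10^{10}$~\cite{P16}. Przyby{\l}o~\cite{P24} proved Conjecture~\ref{Conj} for $d$-regular graphs with $d\geq 54000$.

The other line concerns all decomposable graphs. Here even the existence of a constant bound was open until Bensmail, Merker and Thomassen~\cite{BMT} obtained $328$. Lu\v{z}ar, Przyby{\l}o and Sot\'ak~\cite{LPS} reduced this to $220$. The current record is due to Lintzmayer, Mota, Sambinelli and dos Santos.

\begin{theorem}[\cite{LMSS}]\label{Th18}
Every decomposable graph $G$ satisfies $\lir(G)\leq 18$.
\end{theorem}

Graphs of small chromatic number account for most of this bound. At least fifteen of the eighteen colours are reserved for a $6$-colourable subgraph, and even for planar graphs the best known bound is $15$, see~\cite{BDN,LMSS}. We do not settle Conjecture~\ref{Conj}, but we bring the general bound below the one known for planar graphs.

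\begin{theorem}\label{Main}
Every decomposable graph $G$ satisfies $\lir(G)\leq 11$. If moreover $\chi(G)\leq 4$, then $\lir(G)\leq 8$.
\end{theorem}

The proofs in~\cite{BMT,LMSS,LPS} cut the graph into pieces of even size and correct parities in each piece separately, at the cost of several colours per piece. We postpone all such corrections and make them once, in a single sparse graph. The following result makes this possible.

\begin{theorem}\label{Reduction}
Every connected graph has $4$ edge-disjoint locally irregular subgraphs such that the remaining edges form a connected spanning subgraph which is a union of $3$ forests.
\end{theorem}

Several ingredients of the proof of Theorem~\ref{Reduction} come from~\cite{LMSS}. These are the extremal vertex partition, the use of an orientation to prescribe degrees inside its parts (see also~\cite{BGP}), the realization of these degrees by taking one edge from each of many pairs of crossing edges, and the selection of the pairs so as to preserve connectivity. Making a bipartite graph locally irregular by deleting a forest that corrects parities goes back to~\cite{BMT,LPS}, and our treatment of trees builds on the work of Baudon, Bensmail and Sopena~\cite{BBS}. The main new ingredients are Lemmas~\ref{Forests}, \ref{Connected} and~\ref{Disconnected}.

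Section~\ref{Outline} sketches the argument and Section~\ref{Tools} lists the known results we use. Theorems~\ref{Main} and~\ref{Reduction} are proved in Section~\ref{Proof}, and Section~\ref{Final} contains a few comments.

\section{Outline of the main ideas}\label{Outline}

We divide the vertices into parts $V_1,V_2,V_3,V_4$ spanning as few edges as possible, and set $A=V_1\cup V_2$ and $B=V_3\cup V_4$. The edges then fall into three bipartite graphs and a remainder. The set $E_1$ joins $A$ to $B$, the set $E_2$ joins $V_1$ to $V_2$ and $V_3$ to $V_4$, and $E_3$ is a maximum cut among the edges inside the parts. The remainder $M$ may have arbitrarily large chromatic number.

We show that every bipartite graph becomes locally irregular after the deletion of a forest. This takes care of $E_1$ and $E_3$ with one colour each. A third colour goes to the edges of $M$ inside $A$, together with some edges of $E_1$ which make adjacent vertices of $A$ differ in degree. The ends of these edges in $B$ are distinguished from their neighbours by parity. The key point is that the same colour can also cover almost all edges of $E_2$ inside $B$. A fourth colour is used symmetrically. With some care, what is left is connected and is a union of three forests.

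It remains to colour this sparse graph. A tree may need three colours, but we prove that two suffice when its size is even. Thanks to connectivity, we can exchange edges between the three forests so that all components have even size. This creates cycles in only one of the forests, at most one in each component, and a single extra colour breaks them. The total is $4+3\cdot 2+1=11$. If the number of edges is odd, one edge is left over. It is absorbed by a small star, which we set aside at the start and which shares the extra colour.

\section{Tools}\label{Tools}

When the vertex set is clear, we identify a set of edges with the spanning subgraph it forms. The \emph{size} of a graph is its number of edges. A \emph{cherry} is a path with two edges, and a \emph{pseudoforest} is a graph with at most one cycle in each component. We call a graph \emph{paired} if all its components have even size. By the following lemma of Kotzig~\cite{Kotzig}, the paired graphs are exactly the edge-disjoint unions of cherries.

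\begin{lemma}\label{Cherries}
Let $w$ be a vertex of a connected graph. Then the graph decomposes into cherries and at most one further edge, which is incident with $w$.
\end{lemma}

This is usually stated for even size. The odd case follows by attaching a pendant edge at $w$. The next fact is also standard: one pairs up the vertices of $W$ and takes the symmetric difference of the corresponding paths in a spanning tree.

\begin{lemma}\label{Join}
If $W$ is a set of an even number of vertices of a connected multigraph, then $W$ is the set of odd degree vertices of some forest in this multigraph.
\end{lemma}

We need the following result of Bensmail, Merker and Thomassen~\cite[Theorem~2.3]{BMT} in one degenerate case.

\begin{theorem}\label{OddSize}
Every connected decomposable graph of odd size has a locally irregular subgraph whose deletion leaves a paired graph.
\end{theorem}

Call a set of edges \emph{deletable} if its deletion does not increase the number of components. Deletable sets are the independent sets of the cographic matroid, so Rado's theorem~\cite{Rado} takes the following form.

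\begin{theorem}[\textbf{Rado's Theorem}]\label{RadoTh}
Let $N_1,\ldots,N_t$ be sets of edges of a graph. Suppose that, for every $s$, the union of any $s$ of them contains a deletable set of $s$ edges. Then there are distinct edges $e_1\in N_1,\ldots,e_t\in N_t$ which form a deletable set.
\end{theorem}

\section{Proofs of Theorems~\ref{Main} and~\ref{Reduction}}\label{Proof}

\subsection{Paired forests and pseudoforests}

The recursive colouring in the next proof, with its four exceptional patterns, follows the analysis of trees in~\cite{BBS}. What we add is the count showing that these patterns force odd size.

\begin{lemma}\label{Trees}
Every paired forest $T$ satisfies $\lir(T)\leq 2$.
\end{lemma}

\begin{proof}
Call a multiset of $n\geq 1$ positive integers \emph{splittable} if it can be divided into two groups, one possibly empty, so that no member equals the cardinality of its group. We first show that every multiset other than
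\begin{equation}\label{Patterns}
\{1\},\qquad \{1,2\},\qquad \{2,2,3\},\qquad \{2,3,3,4\}
\end{equation}
is splittable. For $0\leq j<n/2$, a suitable division into groups of cardinalities $j$ and $n-j$ exists unless $n-j$ occurs more than $j$ times or $j$ occurs more than $n-j$ times. The latter is impossible if all of $n,n-1,\ldots,n-j+1$ occur. By induction on $j$, a multiset that is not splittable therefore contains $n-j$ at least $j+1$ times for each $j<n/2$. If $n$ is even, it also contains $n/2$. For $n\geq 5$ this requires more than $n$ members, and for $n\leq 4$ it gives~\eqref{Patterns}.

We may assume that $T$ is a tree of positive even size. For adjacent $u,v$, let $T_{uv}$ consist of the edge $uv$ and the component of $T-uv$ containing $v$. We recursively define a $2$-colouring of $T_{uv}$ in which the ends of every edge, except possibly $uv$, have distinct degrees in the colour of that edge. We write $a(u,v)$ for the degree of $v$ in the colour of $uv$. To define the colouring, represent each edge $vx$ with $x\neq u$ by the number $a(v,x)$, and represent $uv$ by $5$. The resulting multiset is splittable. Interchange the colours in some of the trees $T_{vx}$, and colour $uv$, so that the two groups become the two colour classes at $v$.

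If $S_v=\{a(v,x): x\in N_T(v)\}$ is splittable for some $v$, then the same step at $v$ gives the required colouring of $T$. Suppose then that each $S_v$ is listed in~\eqref{Patterns} and is not splittable. We have $a(u,v)=a(v,u)$ for every edge $uv$, since otherwise the division used for $T_{uv}$, with $5$ replaced by $a(v,u)$, would split $S_v$. Hence the sum of all members of all $S_v$ is even. The multisets in~\eqref{Patterns} have sums $1,3,7,12$, so the number of vertices of degree at most $3$ is even. The edges $uv$ with $a(u,v)=4$ form a perfect matching of the vertices of degree $4$. Thus $T$ has even order and odd size, a contradiction.
\end{proof}

\begin{lemma}\label{Pseudo}
Every paired pseudoforest $P$ satisfies $\lir(P)\leq 3$. Moreover, $\lir(P\cup S)\leq 3$ for every star $S$ with $6$ or $7$ edges which is edge-disjoint from $P$.
\end{lemma}

\begin{proof}
Consider a component $U$ of $P$ with a cycle $Z$. For $x\in V(Z)$, let $U_x$ be the component of $U-E(Z)$ containing $x$. We define a cherry $c(x)$ with centre $x$. If $U_x$ has even size, $c(x)$ consists of the two edges of $Z$ at $x$. Otherwise $U_x$ has an edge $xu_x$ such that the component of $U_x-xu_x$ containing $u_x$ has even size, and $c(x)$ consists of $xu_x$ and one edge of $Z$ at $x$. In both cases $U-E(c(x))$ is a paired forest. Taking one such cherry from each component with a cycle, we obtain a locally irregular graph. The first statement now follows from Lemma~\ref{Trees}.

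Let $w$ be the centre of $S$ and $\Lambda$ its set of leaves. From each $U$ as above we remove a piece, according to the first applicable rule.
\begin{itemize}
\item[(a)] If some $x\in V(Z)$ belongs to $S$, remove $c(x)$.
\item[(b)] If some $c(x)$ has no vertex in $\Lambda$, remove it.
\item[(c)] Otherwise, for every $x\in V(Z)$ the tree $U_x$ has odd size and $u_x\in\Lambda$. Choose consecutive vertices $z,x,y$ of $Z$ such that $w$ lies in neither $U_x$ nor $U_y$. Remove the edges $zx$, $xy$, $xu_x$ and $yu_y$.
\end{itemize}
Rule (c) leaves four trees. Those containing $u_x$, $u_y$ and $x$ have even size, and hence so does the fourth. Thus the rest of $P$ is a paired forest.

A component subject to (c) contains at least three vertices of $\Lambda$, so there are at most two such components. If there are two, we move the edge $wu_y$ corresponding to each of them from $S$ to the forest. If there is one, we move both $wu_x$ and $wu_y$. In either case the two edges join $w$ to two distinct trees not containing $w$. We thus still have a paired forest, which needs at most two colours.

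The third colour is given to the removed pieces, which are pairwise vertex-disjoint, and to the rest of $S$. In this colour $w$ has degree at least $4$ and every other vertex has degree at most $3$. It therefore suffices to check the edges not incident with $w$. In (a) with $x\in\Lambda$, the centre $x$ has degree $3$ and the ends of $c(x)$ have degree at most $2$. In (b), the centre has degree $2$ and each end other than $w$ has degree $1$. In (c), the vertices $x,y,z,u_y$ have degrees $3,2,1,1$, respectively, and $u_x$ has degree at most $2$. Hence the third colour class is locally irregular.
\end{proof}

\subsection{Connected unions of two or three forests}

\begin{lemma}\label{Forests}
Let $L$ be a connected union of $k$ forests, where $k\in\{2,3\}$, and let $w\in V(L)$. Then $L$ decomposes into $k-1$ paired forests, a paired pseudoforest, and at most one further edge, which is incident with $w$.
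\end{lemma}

\begin{proof}
We may assume that the forests are edge-disjoint and, after moving edges, that one of them is a spanning tree $T$. We first decompose $L-E(T)$ into $k-2$ paired forests and a pseudoforest $J$ in which every component of odd size is a tree.

This is trivial for $k=2$. For $k=3$ we treat each component of $L-E(T)$ separately, writing it as an edge-disjoint union of a spanning tree $T'$ and a spanning forest $J$. There is nothing to do if $T'$ has even size, so suppose that it has even order. Call an edge $e$ of $T'$ \emph{odd} if both components of $T'-e$ have odd order, that is, if $T'-e$ is paired. For each vertex $v$, the orders of the components of $T'-v$ have odd sum, so $v$ is incident with an odd number of odd edges. If some odd edge joins two components of $J$, we move it to $J$, which remains a forest. Otherwise, the odd edges form a graph with all degrees odd on the vertex set of each component of $J$. All these components then have even order. We move any odd edge to $J$, and the component that acquires a cycle has even size.

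Now choose a pendant edge in each component of $J$ of odd size. These edges form a matching $N$, and $J-N$ is paired. Apply Lemma~\ref{Cherries} to the connected graph $T\cup N$. The cherries contained in $T$ form a paired forest. Every other cherry has one edge in $N$ and one in $T$, and adding these cherries to $J-N$ gives a paired graph $P$.

The graph $P$ is contained in a graph obtained from $J$ by adding, for each component of $J$ which is a tree, at most one edge incident with that component. Direct each such tree towards an end of its new edge, and the new edge away from that end. The other components of $J$ can also be oriented with all outdegrees at most $1$. Hence no component of $P$ has more edges than vertices, and $P$ is a pseudoforest.
\end{proof}

\subsection{Bipartite graphs with additional loads}

Let $H$ be a bipartite graph with sides $X$ and $Y$. A \emph{request} is a pair $(W,m)$ with $W\subseteq V(H)$ and $0\leq m<|W|$. Given a finite family of requests, repetitions allowed, a \emph{configuration} consists of a set $F\subseteq E(H)$ and, for each request $(W,m)$, a placement of $m$ pebbles on distinct vertices of $W$. The pebbles will later represent edges entering $H$ from outside. The \emph{load} $\ell(v)$ of a vertex $v$ is $d_F(v)$ plus the total number of pebbles on $v$. A vertex is \emph{correct} if it lies in $X$ and has even load, or lies in $Y$ and has odd load. Thus adjacent correct vertices have distinct loads.

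\begin{lemma}\label{Connected}
If $H$ is connected, then every family of requests has a configuration in which $H-F$ is a forest, the ends of each edge of $F$ have distinct loads, and every vertex carrying a pebble is correct.
\end{lemma}

\begin{proof}
Place the pebbles arbitrarily. By Lemma~\ref{Join}, we can choose $F$ so that $J=H-F$ is a forest and at most one vertex is incorrect. If all vertices are correct, we are done. Otherwise, consider all configurations in which $J$ is a forest and exactly one vertex is incorrect. Denoting this vertex by $z$, choose the configuration that minimizes first $\ell(z)$, then the number of pebbles on $z$, and then the size of $J$.

Suppose that $z$ carries a pebble of a request $(W,m)$. As $m<|W|$, some $z'\in W$ has no pebble of this request. Extend $J$ to a spanning tree, and let $P$ be the path from $z$ to $z'$ in that tree. Move the pebble to $z'$, and replace $J$ by the symmetric difference of $J$ and $P$, which is a forest. All loads keep their parities, $\ell(z)$ does not increase, and $z$ has fewer pebbles. This is a contradiction, so $z$ carries no pebble.

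An edge of $F$ whose ends have equal loads must be of the form $zu$. If $J+zu$ is a forest, we move $zu$ to $J$. Then $u$ is the only incorrect vertex and its load is smaller than the former load of $z$, a contradiction. Otherwise $J$ contains a path from $z$ to $u$, which has at least three edges. We move this path to $F$ and $zu$ to $J$. This preserves all parities, the load of $z$ and the pebbles, while $J$ becomes a smaller forest, again a contradiction.
\end{proof}

Applying the lemma to each component, with no requests, gives the following.

\begin{corollary}\label{Bipartite}
Every bipartite graph decomposes into a locally irregular graph and a forest.
\end{corollary}

We also need to handle requests which meet two components of $H$.

\begin{lemma}\label{Disconnected}
For any bipartite graph $H$, every family of requests of the form $(\{y,y'\},1)$ has a configuration in which
\begin{itemize}
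\item[(i)] the ends of each edge of $F$ have distinct loads;
\item[(ii)] every vertex carrying a pebble is correct or has load $1$;
\item[(iii)] each component of $H$ contains at most one cycle of $H-F$.
\end{itemize}
\end{lemma}

\begin{proof}
Form a multigraph $H^+$ by adding to $H$ an edge $yy'$ for each request. We may assume that $H^+$ is connected and has at least two vertices. Deleting an edge from $F$, or moving a pebble along an added edge, changes the parities of the loads exactly at the two ends of that edge. Lemma~\ref{Join} therefore gives the following.
\begin{itemize}
\item[$(*)$] Suppose that $H^+[U]$ is connected, $F$ contains all edges of $H[U]$, and an even number of vertices of $U$ are incorrect. Then all vertices of $U$ can be made correct by deleting a forest of $H[U]$ from $F$ and moving pebbles within $U$.
\end{itemize}

Choose a component $C$ of $H$ such that $H^+-V(C)$ is connected or empty. It can be found by contracting the components of $H$ in $H^+$ and taking a leaf of a spanning tree. If $C\neq H$, fix a request $(\{y_0,y'_0\},1)$ with $y_0\in V(C)$ and $y'_0\notin V(C)$. If $C=H$, let $y_0$ be any vertex.

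Suppose first that $y_0$ is the only vertex of $C$. Set $F=E(H)$ and place all pebbles in $U=V(H)\smallsetminus\{y_0\}$. If the number of incorrect vertices in $U$ is odd, move the pebble of the fixed request to $y_0$. Now $(*)$ gives the required configuration, as $\ell(y_0)\leq 1$.

Otherwise, choose a block $K$ of $C$ and a vertex $c$ of $K$ such that $Q=V(K)\smallsetminus\{c\}$ contains neither $y_0$ nor a cutvertex of $C$. If $C$ is a block, take $c=y_0$. If not, $C$ has at least two end-blocks, and one of them, with its cutvertex, is suitable. Set $U=V(H)\smallsetminus Q$ and $W=N_H(c)\cap Q$. Both $H[Q]$ and $H^+[U]$ are connected, and the only edges of $H$ between $U$ and $Q$ join $c$ to $W$.

Place in $U$ the pebbles of all requests that meet $U$. Put in $F$ all edges of $H[U]$ and $m$ edges between $c$ and $W$. Here $m\in\{0,1\}$ if $|Q|=1$. If $|Q|\geq 2$, then $K$ is $2$-connected, so $|W|\geq 2$, and we take $m\in\{|W|-2,|W|-1\}$. In either case we choose $m$ so that the number of incorrect vertices in $U$ is even, and we make them all correct by $(*)$. The loads in $U$ do not depend on which $m$ edges were taken.

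If $Q=\{z\}$, then $z$ has no pebble. The only possible failure is that $cz\in F$ and $\ell(c)=\ell(z)=1$. In that case we delete the bridge $cz$ from $F$. Both its ends then have load $0$, and (i)--(iii) hold.

If $|Q|\geq 2$, apply Lemma~\ref{Connected} to $H[Q]$, with the requests contained in $Q$ and the additional request $(W,m)$. Let the pebbles of the latter specify the $m$ edges of $F$ between $c$ and $W$. Both ends of each such edge are correct, so (i) and (ii) hold. Finally, $H-F$ consists of a forest on $U$, a forest on $Q$, and at most two edges between them. This gives (iii).
\end{proof}

The next lemma keeps the uncoloured edges connected without requiring an additional forest.

\begin{lemma}\label{Connect}
Let $D,R,J$ be disjoint sets of edges on a common vertex set. Suppose that $D$ is bipartite, $J$ is a forest, $D\cup R$ is connected, and every edge of $R$ is a bridge of $D\cup R$. Then there is a locally irregular $F\subseteq D$ such that $(D\smallsetminus F)\cup R\cup J$ is a connected union of two forests.
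\end{lemma}

\begin{proof}
Choose a minimal $R'\subseteq D$ such that $J\cup R\cup R'$ is connected. The edges of $R'$ are bridges of this graph, so $J\cup R'$ is a forest. By Corollary~\ref{Bipartite}, $D\smallsetminus R'$ decomposes into a locally irregular graph $F$ and a forest $J'$. As the edges of $R$ are bridges of $D\cup R$, the set $J'\cup R$ is a forest as well.
\end{proof}

\begin{proposition}\label{Colourable}
Let $k\in\{2,3\}$. Every connected graph with chromatic number at most $2^k$ has $k$ edge-disjoint locally irregular subgraphs such that the remaining edges form a connected spanning subgraph which is a union of $k$ forests.
\end{proposition}

\begin{proof}
Partition the edges into bipartite graphs $D_1,\ldots,D_k$, and choose a minimal set of edges $R$ such that $D_1\cup R$ is connected. For $i\geq 2$, decompose $D_i\smallsetminus R$ into a locally irregular graph and a forest $J_i$ by Corollary~\ref{Bipartite}. Then apply Lemma~\ref{Connect} to $D_1,R,J_2$.
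\end{proof}

\subsection{An extremal partition and reserved edges}

We now prove Theorem~\ref{Reduction}. Let $G=(V,E)$ be connected. For a partition of $V$ into parts $V_1,V_2,V_3,V_4$, some possibly empty, set $A=V_1\cup V_2$ and $B=V_3\cup V_4$. Let $I$ be the set of edges inside the parts, let $E_1$ be the set of edges between $A$ and $B$, and let $E_2=E\smallsetminus(I\cup E_1)$. Choose the partition so that $|I|$ is minimum and, subject to this, $|E_1|$ is maximum. Let $E_3$ be a maximum cut of the graph $(V,I)$, and set $M=I\smallsetminus E_3$. We say that an edge \emph{meets} a set of vertices if it has at least one end in it.

\begin{claim}\label{Basic}
The following statements hold.
\begin{itemize}
\item[(i)] The ends of each edge of $I$ lie in the same component of $E_2$.
\item[(ii)] The graph $E_1\cup I$ is connected.
\item[(iii)] The ends of each edge of $M$ lie in the same component of $E_3$.
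\item[(iv)] Every $X\subseteq V$ is met by at least twice as many edges of $I$ as edges of $M$.
\end{itemize}
\end{claim}

\begin{proof}
If an edge of $I$ left a component of $E_2$, then interchanging $V_1$ with $V_2$, or $V_3$ with $V_4$, on that component would decrease $|I|$. This proves (i). If $E_1\cup I$ were disconnected, we could interchange $V_1$ with $V_3$ and $V_2$ with $V_4$ on one of its components. The edges leaving that component would pass from $E_2$ to $E_1$ and no other edge would change its class. This proves (ii).

Since $E_3$ is a maximum cut, every set of vertices is left by at least as many edges of $E_3$ as of $M$. Applied to a component of $E_3$, this gives (iii). In any graph, twice the number of edges meeting $X$ equals the sum of the degrees in $X$ plus the number of edges leaving $X$. Applying the same inequality to $X$ and to each of its vertices, we see that $X$ is met by at least as many edges of $E_3$ as of $M$. This gives (iv).
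\end{proof}

For an orientation of $M$, let $q(v)$ be the indegree of $v$, and set
$$f(v)=d_M(v)+q(v).$$
Fix an orientation maximizing $\sum_v f(v)^2$. Reversing an edge whose ends have equal values of $f$ would increase this sum by $2$. Hence
\begin{equation}\label{Proper}
f(u)\neq f(v)\qquad\text{for every } uv\in M.
\end{equation}
Note also that $f(v)\geq 2$ whenever $q(v)\geq 1$.

The \emph{target} of a vertex $v\in A$ is $V_3$ if $f(v)$ is odd, and $V_4$ if $f(v)$ is even. The target of $v\in B$ is $V_1$ if $f(v)$ is odd, and $V_2$ if $f(v)$ is even.

\begin{claim}\label{Reserve}
We can reserve for each vertex $v$ a set of $2q(v)$ edges joining $v$ to its target, so that these sets are pairwise disjoint and $E_1\cup I$ remains connected after all reserved edges are deleted.
\end{claim}

\begin{proof}
Fix $i\in\{1,2\}$ and $j\in\{3,4\}$, let $\Gamma=G[V_i\cup V_j]$, and call the edges between $V_i$ and $V_j$ \emph{crossing}. We shall give each vertex $v$ of $\Gamma$ its own $2q(v)$ incident crossing edges, so that all these edges together form a deletable set in $\Gamma$. This suffices: the four graphs $\Gamma$ have union $E_1\cup I$ and share no crossing edges, and each vertex can keep only the edges leading to its target.

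Let $X\subseteq V(\Gamma)$, and let $N$ be the set of crossing edges meeting $X$. By Theorem~\ref{RadoTh}, applied to $2q(v)$ copies of the set of crossing edges at each $v$, it is enough to find a deletable subset of $N$ with at least $2\sum_{v\in X}q(v)$ edges. Choose a minimal $N_0\subseteq N$ such that $N\smallsetminus N_0$ is deletable. Then $N_0$ forms a forest when the components of $\Gamma-N$ are contracted.

Choose $\xi_v\in\mathbb{F}_2$ uniformly and independently for $v\in X$, and set $\xi_v=0$ for the other vertices of $\Gamma$. Let $K(v)$ be the component of $\Gamma-N$ containing $v$. Working outwards from a root in each tree of the forest $N_0$, we can assign to each component $K$ a linear form $\eta_K$ in the variables $\xi_v$ such that
$$\zeta_v=\xi_v+\eta_{K(v)}$$
takes the same value at both ends of every edge of $N_0$. Move each vertex $v$ with $\zeta_v=1$ from $V_i$ to $V_j$ or from $V_j$ to $V_i$.

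An edge enters or leaves $I$ exactly when it is an edge $uv$ of $\Gamma$ with $\zeta_u+\zeta_v=1$. As $\zeta_u+\zeta_v$ is a linear form, this has probability $0$ or $1/2$. For edges outside $N$ we have $\zeta_u+\zeta_v=\xi_u+\xi_v$. Therefore every edge of $I$ meeting $X$ leaves $I$ with probability $1/2$, and only edges of $N\smallsetminus N_0$ can enter $I$. By the choice of the partition, the expected change of $|I|$ is nonnegative. Together with Claim~\ref{Basic}(iv), this yields
\begin{eqnarray*}
|N\smallsetminus N_0| &\geq& |\{e\in I: e\text{ meets }X\}|\\
&\geq& 2\,|\{e\in M: e\text{ meets }X\}| ~\geq~ 2\sum_{v\in X}q(v),
\end{eqnarray*}
as required.
\end{proof}

\subsection{Construction of the four subgraphs}

For each $v\in A$, divide the edges reserved for $v$ into $q(v)$ pairs. With each pair $vy,vy'$ associate the request $(\{y,y'\},1)$. Apply Lemma~\ref{Disconnected} to these requests and to the bipartite graph formed by $E_2$ on $B$, with $X=V_3$ and $Y=V_4$. Let $F_A$ consist of
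\begin{itemize}
\item the edges of $M$ inside $A$,
\item from each pair, the edge leading to the vertex that receives the pebble,
\item the set $F\subseteq E_2$ provided by the lemma.
\end{itemize}
In $F_A$, each $v\in A$ has degree $f(v)$ and each $y\in B$ has degree $\ell(y)$. The edges inside $A$ and inside $B$ have ends of distinct degrees by~\eqref{Proper} and Lemma~\ref{Disconnected}(i). Consider an edge $vy$ of $F_A$ with $v\in A$ and $y\in B$. By Lemma~\ref{Disconnected}(ii), either $\ell(y)=1<f(v)$, or $y$ is correct. In the latter case $\ell(y)$ and $f(v)$ have different parities, because $y$ lies in the target of $v$. Thus $F_A$ is locally irregular.

Interchanging the roles of $A$ and $B$, with $X=V_1$ and $Y=V_2$, gives a locally irregular graph $F_B$. The reserved sets are disjoint, so $F_A$ and $F_B$ are edge-disjoint. Together they cover $M$. By Lemma~\ref{Disconnected}(iii), the edges of $E_2$ which they do not cover split into a forest $J_2$ and a set $R_2$ with at most one edge in each component of $E_2$.

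Let $D=E_1\smallsetminus(F_A\cup F_B)$. By Claims~\ref{Reserve} and~\ref{Basic}(iii), the graph $D\cup E_3$ is connected. Choose a minimal $R\subseteq E_3$ such that $D\cup R$ is connected. By Corollary~\ref{Bipartite}, $E_3\smallsetminus R$ decomposes into a locally irregular graph $F_3$ and a forest $J_3$. By Lemma~\ref{Connect}, there is a locally irregular $F_1\subseteq D$ such that $(D\smallsetminus F_1)\cup R\cup J_2$ is a connected union of two forests.

The only other edges outside $F_A\cup F_B\cup F_1\cup F_3$ are those of $J_3\cup R_2$. By Claim~\ref{Basic}(i), a cycle of $J_3\cup R_2$ has all its vertices in one component of $E_2$, so it contains at most one edge of $R_2$. It cannot contain exactly one, since the edges of $R_2$ join different parts and those of $J_3$ do not. As $J_3$ is a forest, so is $J_3\cup R_2$. This completes the proof of Theorem~\ref{Reduction}. \qed

\subsection{Counting the colours}

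To prove Theorem~\ref{Main}, we may assume that $G$ is connected and has an edge. Let $\Delta_0$ be the largest maximum degree of a block of $G$, and let $w$ have degree $\Delta_0$ in some block. Deleting fewer than $\Delta_0$ edges at $w$ in this block leaves $G$ connected.

Suppose first that $\Delta_0\leq 2$. Then every block is an edge or a cycle, so $G$ is a union of two forests. By Theorem~\ref{OddSize}, after using at most one colour we are left with a paired graph. Apply Lemma~\ref{Forests} to each of its components; by parity, no edge is left over. Lemmas~\ref{Trees} and~\ref{Pseudo} give $\lir(G)\leq 1+2+3=6$.

Suppose next that $\Delta_0\geq 3$ and $\chi(G)\leq 2^k$, where $k\in\{2,3\}$. Choose a star $S$ with centre $w$ and two edges such that $G-E(S)$ is connected. Apply Proposition~\ref{Colourable} to $G-E(S)$, and Lemma~\ref{Forests} to the remaining union of $k$ forests. If an edge at $w$ is left over, add it to $S$. The star $S$ is locally irregular and receives a colour of its own. By Lemmas~\ref{Trees} and~\ref{Pseudo},
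$$\lir(G)\leq k+2(k-1)+3+1=3k+2.$$
This is $8$ for $\chi(G)\leq 4$, and $11$ for $\chi(G)\leq 8$.

Finally, suppose that $\chi(G)\geq 9$. Then some block has chromatic number at least $9$, so $\Delta_0\geq 8$. Choose a star $S$ with centre $w$ and six edges such that $G-E(S)$ is connected. Apply Theorem~\ref{Reduction} to $G-E(S)$, and Lemma~\ref{Forests} to the remaining union of three forests. Again, add the leftover edge at $w$, if any, to $S$. We have decomposed $G$ into four locally irregular graphs, two paired forests, a paired pseudoforest, and a star with $6$ or $7$ edges. By Lemmas~\ref{Trees} and~\ref{Pseudo},
$$\lir(G)\leq 4+2\cdot 2+3=11.$$
This completes the proof of Theorem~\ref{Main}. \qed

\section{Final remarks}\label{Final}

The argument used above for $\Delta_0\leq 2$ shows that a decomposable union of two forests needs at most $6$ colours, and a decomposable union of three forests at most $8$. In particular, $6$ colours suffice for decomposable graphs that are $2$-degenerate, or planar and triangle-free. Since planar graphs are unions of three forests, the bound $8$ for them does not depend on the Four Colour Theorem.

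Seven of our eleven colours are spent on a graph of average degree less than $6$. The largest room for improvement therefore lies in sparse graphs. Lemmas~\ref{Trees} and~\ref{Pseudo} are best possible, as the path with four edges and the cycle of length $6$ show. A better bound for this part would have to use the freedom in choosing the decomposition of Lemma~\ref{Forests}, or let different forests share colours. It would also be interesting to know whether two forests suffice in Theorem~\ref{Reduction}. Our argument would then give $\lir(G)\leq 10$ for all decomposable graphs, and $\lir(G)\leq 9$ for those connected ones with $\Delta_0\geq 7$.

\end{document}
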